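# Weyl transformation as a dynamical degree of freedom: sharp Dirac-type bounds and graceful exit without slow roll

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued that an epoch-dependent conformal factor between gravitational and atomic units makes the cosmological constant decay as $t^{-2}$ and brings inflation to an end. The argument rests on particular solutions of a truncated action. We treat the problem without truncation, which requires a kinetic term for the conformal factor, with strength measured by a number $q$. For any matter obeying the dominant energy condition, every expanding, spatially flat, homogeneous solution with $q\ge4/3$ satisfies $H\le q/t$, $\Lambda_{\rm eff}\le q(3q-1)/t^2$ and $-\dot G/G\le1/t$ at all times. The three constants and the threshold $4/3$ are optimal. For $q\ge3$ the bounds extend to all Bianchi models of non-positive spatial curvature. It follows that a positive vacuum energy forces the Dirac-type law $G\sim1/t$ and forbids an exit from inflation. For a wide class of potentials vanishing at their minimum, including the quadratic and cubic ones, we prove that every solution exits.

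## 1. Introduction

Following Bisabr [1] and Paul, Sengupta and Ray [2], we let gravity and matter be described by two metrics which differ by a Weyl transformation. For quadratic and cubic inflaton potentials, Ref. [2] obtained power-law solutions with $\Lambda_{\rm eff}\sim t^{-2}$. It suggested that this decay ends inflation, and related it to Dirac's Large Number Hypothesis (LNH).

That analysis holds the inflaton fixed inside the action and gives one solution for each potential. The expansion exponent is constant along these solutions, so the exit itself is not exhibited. We ask here what holds for all solutions when every field is allowed to move.

Our main result is the set of inequalities (13). They turn the $t^{-2}$ law into a bound with optimal constants, valid at every time and independent of the potential, the other matter and the initial data. They also decide the exit problem for two broad classes of potentials, in Eqs. (17) and (22).

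The plan is as follows. Sec. 2 reviews the LNH and earlier work. In Sec. 3 we set up the model, derive the bounds and show that they are sharp. Sec. 4 applies them to inflation, and Sec. 5 contains our conclusions.

## 2. A brief review on the LNH and a decaying $\Lambda$

Dirac [3] proposed that gravity is weak in atomic units because the Universe is old, with $G\propto1/t$. Brans–Dicke theory [4] makes the ratio of the two systems of units a field. A constant vacuum energy then drives extended inflation [5], which in gravitational units is the power-law solution of Lucchin and Matarrese [6].

Much is known about this solution as a late-time attractor. Wald's no-hair theorem [7] was extended to exponential potentials by Kitada and Maeda [8], and to Brans–Dicke theory by Guzman [9]. Shiu, Tonioni and Tran [10] proved bounds for all initial data in flat axion–scalar cosmologies. Their theorems concern late times and potentials which are sums of exponentials, independent of the kinetically coupled fields.

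The closest finite-time result is due to Bisabr [11]. He limits the suppression of the vacuum energy over a given number of e-folds, for a flat isotropic universe containing a vacuum term and a scalar with an exponential potential. That bound depends on the initial state and is not claimed to be attained.

Inflation with a rolling inflaton in Brans–Dicke gravity has been studied mainly in the slow-roll approximation [12]. The subsequent oscillations are usually treated by averaging [13]. Rigorous results exist for a minimally coupled field [14], and averaging theorems for some coupled models [15].

To our knowledge, the all-time bounds for arbitrary matter, their exact threshold and the resulting global exit theorem have not been obtained before.

## 3. Weyl transformation and the decay of $H$, $\Lambda$ and $G$

### 3.1 Weyl transformations and the action

We use signature $(-+++)$ and set the reduced Planck mass to one in gravitational units. The atomic metric and the inflaton in atomic units are
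$$\bar g_{\alpha\beta}=e^{-2\xi}g_{\alpha\beta},\qquad \chi\equiv\bar\psi=e^{\xi}\psi. \tag{1}$$
The gravitational constant in atomic units is then $G\propto e^{-2\xi}$. We take the action
$$S=\frac12\int d^4x\sqrt{-g}\,\big[\mathcal R-f^2(\partial\xi)^2\big]+S_m[\bar g],\qquad q\equiv\frac{f^2}{8}, \tag{2}$$
where $f$ is constant and $S_m$ is arbitrary. For an inflaton,
$$S_m=-\int d^4x\sqrt{-g}\,\Big[\tfrac12e^{-2\xi}(\partial\chi)^2+e^{-4\xi}V(\chi)\Big]. \tag{3}$$
Equation (2) is Brans–Dicke theory with $f^2=4\omega+6$. Varying $\xi$ gives $f^2\Box\xi=T$, where $T$ is the trace of the matter stress tensor.

The untruncated action of Ref. [2] is the case $f=0$. There $\xi$ imposes the constraint $T=0$, a familiar feature of $\omega=-3/2$ [16]. A flat isotropic universe then expands as $a\propto t^{1/2}$ whatever the potential, so the inflationary solutions of Ref. [2] do not solve that action. We therefore take $f>0$.

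The truncated action of Refs. [1,2] is also a case of (2). It freezes $\psi$, which for $V\propto\chi^p$ leaves a kinetic term $\psi^2(\partial\xi)^2$ and a potential proportional to $e^{-(4-p)\xi}$. Renaming $(4-p)\xi/4$ as $\xi$ gives (2) and (3) with constant $V$ and
$$q=\frac{16\pi\lambda^2}{(4-p)^2},\qquad\lambda=\frac{\psi}{\sqrt{8\pi}}. \tag{4}$$
For $p=2,3$ these are the exponents $4\pi\lambda^2$ and $16\pi\lambda^2$ of Ref. [2].

### 3.2 Field equations

Consider a spatially homogeneous solution with proper time $t$ in the metric $g$. Let $a$ be the mean scale factor, $H=\dot a/a>0$, and $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$ the shear. We assume that the spatial curvature obeys ${}^{(3)}R\le0$, as it does in Bianchi types I–VIII [7].

Let $\rho$ and $P$ be the energy density and mean pressure of matter, measured by the normal observers in gravitational units. Our only assumption on matter is
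$$U\equiv\tfrac12(\rho-P)\ge0,\qquad K\equiv\tfrac12(\rho+P)\ge0, \tag{5}$$
which follows from the dominant energy condition. We define $\Lambda_{\rm eff}=U$. For the inflaton this is $e^{-4\xi}V$, and further components obeying (5) can only add to it.

The field equations are
$$\begin{aligned}3H^2&=\tfrac12f^2\dot\xi^2+K+U+\sigma^2-\tfrac12\,{}^{(3)}R,\\ \dot H&=-\tfrac12f^2\dot\xi^2-K-\sigma^2+\tfrac16\,{}^{(3)}R,\\ f^2(\ddot\xi+3H\dot\xi)&=4U-2K.\end{aligned} \tag{6}$$
Introduce the constants
$$\beta=\frac{\sqrt6}{f},\qquad c=\frac{2\beta}{3}=\frac1{\sqrt{3q}},$$
and the usual expansion-normalized variables [17]
$$x=\frac{\dot\xi}{\beta H},\quad y=\frac{U}{3H^2},\quad z=\frac{K}{3H^2},\quad\Omega_\sigma=\frac{\sigma^2}{3H^2},\quad\Omega_k=-\frac{{}^{(3)}R}{6H^2}.$$
The last four are non-negative. With a prime denoting $d/dN$, where $N=\ln a$, Eqs. (6) become
$$y+z+\Omega_\sigma+\Omega_k=1-x^2, \tag{7}$$
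$$\epsilon\equiv-\dot H/H^2=3x^2+3z+3\Omega_\sigma+\Omega_k, \tag{8}$$
$$x'=3y(c-x)-\beta z-2x\Omega_k. \tag{9}$$
The equations of motion of matter will not be used in the rest of this Section.

### 3.3 Bounds valid at all times

Let the solution be defined for $0<t<t_1\le\infty$. The origin $t=0$ may be the initial singularity or any regular instant. Assume that
$$q\ge\tfrac43\ \text{ and }\ {}^{(3)}R=0,\qquad\text{or}\qquad q\ge3\ \text{ and }\ {}^{(3)}R\le0. \tag{10}$$
These alternatives give $c\le1/2$ and $c\le1/3$ respectively.

We construct a function of the state which runs at least as fast as $t$. Define
$$\Phi=\frac{\varphi(x)}{H},\qquad\varphi(x)=\begin{cases}q(1-c)/(1-x),&-1\le x\le c,\\ qc/x,&c\le x\le1.\end{cases} \tag{11}$$
Then $\Phi$ is positive and locally Lipschitz. For $x\ne c$ its derivative is $\dot\Phi=\varphi_xx'+\epsilon\varphi$.

For $x>c$, Eq. (9) gives $x'\le0$, while $\varphi_x<0$. Hence $\dot\Phi\ge3x^2\varphi=x/c>1$.

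For $x<c$ we have $\dot\Phi=\varphi D$, where $D=\epsilon+x'/(1-x)$. We need to show that
$$D\ge\frac1\varphi=\frac{3c^2(1-x)}{1-c}. \tag{12}$$
At fixed $x$, $D$ is affine on the simplex (7). It is therefore enough to check the four vertices, at which one variable equals $1-x^2$ and the others vanish.

| Vertex | $D$ | $D$ at $x=-1$ | $D$ at $x=c$ |
|---|---|---|---|
| $y$ | $3[c-(1-c)x]$ | $3$ | $3c^2$ |
| $z$ | $3-\beta(1+x)$ | $3$ | $3-\beta(1+c)$ |
| $\Omega_\sigma$ | $3$ | $3$ | $3$ |
| $\Omega_k$ | $1-2x$ | $3$ | $1-2c$ |

In each row both sides of (12) are affine in $x$, so only the two end points matter.

At $x=-1$, Eq. (12) reads $1-c\ge2c^2$, which holds for $c\le1/2$. At $x=c$ it reads $D\ge3c^2$. The first and third rows satisfy this. The second does so when $\beta\le3(1-c)$, which is true since $\beta=3c/2$. The fourth, needed only when curvature is present, does so when $c\le1/3$. This proves (12).

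Finally, at almost every time at which $x=c$ one has $\dot x=0$, and there $\dot\Phi=\epsilon q\ge3c^2q=1$.

Thus $\dot\Phi\ge1$ almost everywhere. Integrating from $t_0$ and letting $t_0\to0$ gives $tH\le\varphi(x)$. Now $t^2U\le3(1-x^2)(tH)^2$ and $t\dot\xi=\beta x\,tH$. By (11), each of $\varphi$, $(1-x^2)\varphi^2$ and $x\varphi$ is largest at $x=c$. We arrive at the main result.

*Under conditions (5) and (10), every expanding homogeneous solution satisfies, at every time $t>0$,*
$$\boxed{\,H\le\frac qt,\qquad\Lambda_{\rm eff}\le\frac{q(3q-1)}{t^2},\qquad-\frac{\dot G}{G}=2\dot\xi\le\frac1t\,} \tag{13}$$

No parameter of the matter sector appears, and in particular the size of the bare vacuum energy does not. The last inequality says that $tG$ never decreases. In gravitational time, Dirac's rate is thus the fastest at which gravity can weaken.

### 3.4 Sharpness of the constants and of the threshold

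Take a flat isotropic universe with constant $\chi$ and $V=V_0>0$. Equations (6) have the solution [6]
$$a\propto t^q,\qquad V_0e^{-4\xi}=\frac{q(3q-1)}{t^2}. \tag{14}$$
It gives equality in all three parts of (13), so none of the constants can be lowered. Through Eq. (4), the solutions of Ref. [2] are exactly these extremal cases.

Now let $q<4/3$, so that $c>1/2$. In the same model $x'=3(1-x^2)(c-x)$. Consider the solution passing through $x=0$, which is the known climbing solution [18]. Towards the past $x\to-1$ and $\epsilon\to3$, so $H$ diverges at a finite time, which we take as $t=0$. The function $F=1/[(1-x)H]$ vanishes there, and the first row of the table gives
$$\dot F=3(1-c)+\frac{3(2c-1)}{1-x}. \tag{15}$$
Since $x$ increases, so does $\dot F$. Hence $F<t\dot F$.

At $x=0$ this says $tH>1/(3c)$, that is, $t^2U>q$. For $q\le2/3$ we have $q\ge q(3q-1)$, so the bound on $\Lambda_{\rm eff}$ fails.

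For $2/3<q<4/3$, $x$ increases to $c$. Equation (15) gives $\dot\Phi=q(1-c)\dot F<1$, so $t-\Phi$ exceeds some $d>0$ at late times. Thus $tH\ge\varphi(x)+dH$. Moreover,
$$(\ln H)'\to-3c^2,\qquad[\ln(c-x)]'\to-3(1-c^2).$$
As $c^2<1/2$, we have $c-x=o(H)$. Consequently
$$t^2U=3(1-x^2)(tH)^2\ge q(3q-1)+6q(1-c^2)\,dH+o(H),$$
and the bound fails again.

*For flat homogeneous models, therefore, (13) holds for all admissible matter and all initial data if and only if $q\ge4/3$, that is, $\omega\ge7/6$.*

### 3.5 Other couplings

The $t^{-2}$ decay survives for every $q>0$ and ${}^{(3)}R\le0$, with a larger constant. Replace (11) by $\varphi=A+x/\beta$, with $A=q+1+2/\beta$, so that $\varphi\ge1+1/\beta$. At the $y$ vertex,
$$\dot\Phi=2-\frac{3x}\beta+\Big(3A-2+\frac{6x}\beta\Big)x^2\ge1+\Big(1-\frac{3x}{2\beta}\Big)^2,$$
where we used $3q=9/(4\beta^2)$. At the $z$, $\Omega_\sigma$ and $\Omega_k$ vertices, $\dot\Phi$ is at least $3\varphi-1$, $3\varphi$ and $\varphi-1/\beta$ respectively. All four values are at least one. Hence
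$$tH\le q+2\sqrt{3q}+1,\qquad t^2\Lambda_{\rm eff}\le3\big(q+2\sqrt{3q}+1\big)^2. \tag{16}$$

One may also give $\xi$ its own potential $W\ge0$, with $-W_\xi\ge mW$ for some $0<m\le4$. Include $W$ in $U$, and redefine $c=m\beta/6$ and $q=1/(3c^2)$. Equation (9) then holds as a lower bound on $x'$. This suffices if we set $\varphi=q$ for $x>c$, since $\varphi$ is then non-decreasing.

The first two bounds in (13) therefore persist under (10), provided $\beta\le3(1-c)$. This covers the whole $\mathcal R^n$ family with $n>2$ studied in Ref. [11], for which $\beta=1$ and $q=3(n-1)^2/(n-2)^2>3$. We return to $W=0$ below.

## 4. Inflationary solutions for general, quadratic and cubic potentials

An oscillating inflaton produces a brief acceleration at each turning point, even in ordinary chaotic inflation. We therefore say that a solution *exits* inflation if $\limsup_{t\to\infty}tH<1$. This implies $aH\to0$, so that the comoving Hubble radius grows without bound. Below, $C$ denotes positive constants which may depend on the solution.

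### 4.1 Model with positive vacuum energy

Assume (5) and (10), and let the solution exist for all $t>0$. Suppose that $U\ge V_0e^{-4\xi}$ with $V_0>0$. This holds for any potential $V\ge V_0$, together with any other matter obeying (5).

By (13), $t^2e^{-4\xi}$ is non-decreasing and at most $q(3q-1)/V_0$. It therefore has a finite positive limit, and $U\ge b/t^2$ for $t\ge1$ and some $b>0$.

Equations (6) give
$$\frac{d}{dt}\ln(a^3H)\ge\frac UH\ge\frac b{qt},\qquad\frac d{dt}\big[a^3(4H-f^2\dot\xi)\big]=a^3(2K+8\Omega_kH^2)\ge0.$$
By the first relation, $a^{-3}=H/(a^3H)\le Ct^{-1-b/q}$ is integrable. The second gives $4H\ge8q\dot\xi-Ca^{-3}$, and hence
$$\ln a\ge2q\xi-C\ge q\ln t-C.$$
Since $at^{-q}$ is non-increasing by (13), it too has a positive limit. Thus there are positive constants $a_*$ and $G_*$ such that, at late times,
$$\frac{a}{t^q}\to a_*,\qquad tG\to G_*,\qquad\frac b{t^2}\le\Lambda_{\rm eff}\le\frac{q(3q-1)}{t^2}. \tag{17}$$

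*With a positive vacuum energy, every such solution obeys $G\sim1/t$ and $\Lambda_{\rm eff}\sim t^{-2}$, and none exits inflation.* The decay of $\Lambda_{\rm eff}$ is therefore not by itself an exit mechanism.

### 4.2 Model with vanishing vacuum energy

From now on the universe is flat and isotropic, the inflaton is the only matter, and $q\ge4/3$. Let $V$ be continuously differentiable, and suppose that for some $1<r\le4$ and $\nu>0$,
$$\chi V_\chi\ge rV\ \text{ for all }\chi,\qquad V\ge\nu\chi^4\ \text{ for }|\chi|\le1. \tag{18}$$
Examples are $\cosh\chi-1$ and any finite sum $\sum\nu_i|\chi|^{p_i}$ with $\nu_i>0$ and $1<\min p_i\le4$. Integrating the first condition gives $V\ge\nu|\chi|^r$ for $|\chi|\ge1$.

The inflaton equation is
$$\frac d{dt}\big(a^3e^{-2\xi}\dot\chi\big)=-a^3e^{-4\xi}V_\chi. \tag{19}$$
Every initially expanding solution exists and expands for all future time, because $-3H^2\le\dot H\le0$, $|\dot\xi|\le\beta H$ and $|\dot\chi|\le\sqrt6\,e^\xi H$.

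Define
$$w=e^{-\xi}\chi'=\psi'+\psi\xi',\qquad j=\psi w,\qquad u=U/H^2.$$
Then $z=w^2/6$, $\epsilon=3x^2+w^2/2$ and $u=3-\epsilon$. Equations (18) and (19) give the virial relation
$$j'\le w^2-u(j+r), \tag{20}$$
which can be rewritten as
$$\frac d{dt}\Big(\frac{r+2-j}{H}\Big)\ge3r+6x^2+(3-2\epsilon)j. \tag{21}$$
Both are equalities when $V=\nu|\chi|^r$.

The terms in $j$ are usually dropped by assuming rapid oscillation [13]. The bounds (13) control them without that assumption. For $t\ge1$ they give $U\le Ct^{-2}$ and $e^\xi\le Ct^{1/2}$. Hence
$$\nu|\psi|^r\le Ue^{(4-r)\xi}\le Ct^{-r/2}\quad(|\chi|\ge1),\qquad\nu\psi^4\le U\le Ct^{-2}\quad(|\chi|\le1).$$
In both cases $|\psi|\le Ct^{-1/2}$. Since $|w|\le\sqrt6$, we also have $|j|\le Ct^{-1/2}$. Integrating (21), with $0\le\epsilon\le3$, gives
$$tH\le\frac{r+2}{3r}+O(t^{-1/2}). \tag{22}$$

As $r>1$, *every expanding solution exits inflation, for every potential obeying (18).*

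### 4.3 Model for a monomial inflaton potential

Let $V=\nu|\chi|^p$ with $1<p\le4$, and put $\delta=4-p$. We now bound the duration of inflation from below and find the exact late-time behaviour.

**Duration of inflation.** Take initial data with
$$0\le x\le c,\qquad-p\le j\le0,\qquad\psi_0^2>\psi_e^2\equiv\frac{p^2q}{2(q-1)}. \tag{23}$$
This set has non-empty interior. While the first two conditions hold and $\psi^2>\psi_e^2$, the expansion accelerates, since
$$\epsilon\le\frac1q+\frac{p^2}{2\psi^2}<1.$$
Neither condition can fail during this period:

- For $x\ge c$ we have $x'\le0$.
- At $x=0$ we have $x'=\beta(2-\epsilon)>0$.
- At $j=-p$ we have $j'=w^2>0$.
- At $j=0$ we have $w=0$ and $j'=-pu<0$.

Since $\xi'\le\beta c=1/(2q)$, it follows that $(\psi^2)'=2j-2\psi^2\xi'\ge-2p-\psi^2/q$. The number of e-folds of uninterrupted inflation therefore satisfies
$$\Delta N\ge q\ln\frac{\psi_0^2+2pq}{\psi_e^2+2pq}. \tag{24}$$

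**Late times.** Consider any expanding solution with $\chi\not\equiv0$. The relation $\rho'=-6K-\xi'(4U-2K)$ gives $|\rho'|\le(6+4\beta)\rho$. So $\rho$ never vanishes, and $|x|<1$.

By (6) and (19), the time derivatives of $a^3H$, $a^3f^2\dot\xi$ and $a^3Hj$ are $a^3U$, $a^3(4U-2K)$ and $a^3(2K-pU)$. This yields the first integral
$$\frac{6x}{\beta}+j=\delta+\eta,\qquad\eta=\frac Q{a^3H}, \tag{25}$$
with $Q$ constant. As $a^3H$ is non-decreasing, $\eta$ has a limit $\eta_\infty$. As $j\to0$, $x$ has a limit $x_\infty$, and the equality (21) gives
$$tH\to\frac{p+2}{3p+6x_\infty^2}. \tag{26}$$

Suppose that $\eta_\infty\ne0$. Then $a^3H$ has a finite positive limit, so $tH\to1/3$, and (26) forces $x_\infty=\pm1$. The value $+1$ is impossible, because $x<1$ and $x'\le0$ for $x\ge c$.

If $x_\infty=-1$, then $\eta_\infty=-\delta-6/\beta<0$, and $\eta\le\eta_\infty$ at all times. Equation (25) gives $6(1+x)\le-\beta j$, whence
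$$0<w^2+2u=6(1-x^2)\le-2\beta\psi w.$$
It follows that $\psi\ne0$, that $|\chi'/\chi|=|w/\psi|\le2\beta$, and that $u/\psi^2\le\beta^2/2$. On the other hand, $|\xi'|\le\beta$ and $H^{-2}\ge Ca^6$, so at late times
$$\frac u{\psi^2}=\frac{\nu|\chi|^{p-2}e^{-2\xi}}{H^2}\ge Ca^{6-2\beta-2\beta|p-2|}\ge Ca^{6-6\beta}.$$
This diverges because $\beta\le3/4$, which is a contradiction.

Hence $\eta_\infty=0$ and $x_\infty=\beta\delta/6$. *Every expanding solution with $\chi\not\equiv0$ therefore satisfies*
$$tH\to s\equiv\frac{8q(p+2)}{24pq+\delta^2},\qquad t\dot\xi\to\frac{\delta(p+2)}{24pq+\delta^2}. \tag{27}$$
The time average of $\epsilon=d(1/H)/dt$ tends to $1/s$. Since $t^2\Lambda_{\rm eff}=(tH)^2(3-\epsilon)$, we also obtain
$$\frac1t\int_0^t\tilde t^{\,2}\Lambda_{\rm eff}(\tilde t)\,d\tilde t\to s(3s-1). \tag{28}$$

The exponents (27) are those of Nariai's fluid solution [19] with $P/\rho=(p-2)/(p+2)$, as averaging would suggest. The argument above shows that they are reached from all such initial data.

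### 4.4 Models for quadratic and cubic inflaton potentials

For $V=\nu\chi^2$, Eqs. (24) and (27) give
$$\Delta N\ge q\ln\frac{\psi_0^2+4q}{\psi_e^2+4q},\qquad tH\to\frac{8q}{12q+1},\qquad\frac{\xi}{\ln t}\to\frac2{12q+1}. \tag{29}$$

For the cubic case we take $V=\nu|\chi|^3$, which agrees with the potential of Ref. [2] for $\chi>0$ and is bounded below. Then
$$\Delta N\ge q\ln\frac{\psi_0^2+6q}{\psi_e^2+6q},\qquad tH\to\frac{40q}{72q+1},\qquad\frac{\xi}{\ln t}\to\frac5{72q+1}. \tag{30}$$

For example, with $q=100$ and data obeying (23), more than 60 e-folds are guaranteed by $\psi_0=19$ in the quadratic model and by $\psi_0=23$ in the cubic one. The same solutions later exit inflation, with $\xi$ growing logarithmically, and they obey (13) throughout.

## 5. Conclusion

Once the Weyl factor has a kinetic term, $\Lambda_{\rm eff}$ is bounded by a multiple of $t^{-2}$ for all matter obeying the dominant energy condition. Under (10) the optimal constants are those of Eq. (13), and the solutions found in Refs. [1,2] are the cases of equality. For flat models, $q\ge4/3$ is the exact range in which these bounds hold.

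The bounds also separate two effects which had been attributed to one mechanism. A positive vacuum energy relaxes as $t^{-2}$ and enforces $G\sim1/t$, but inflation then never ends. For the potentials (18), which vanish at their minimum, inflation always ends. The model with constant $f$ thus gives a graceful exit, but does not also remove the need to tune the vacuum energy.

Our results concern homogeneous classical solutions, and we have not treated perturbations or reheating. The time $t$ is gravitational time, whereas Dirac stated his law in atomic time $\tau$; on the solution (14), $G\propto\tau^{-2}$. The optimal constants for $q<4/3$, and for $q<3$ in the presence of curvature, remain open, although Eq. (16) gives explicit bounds there.
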